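# Sharp linear bounds for the proper orientation number

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orientation of a graph is *proper* if adjacent vertices have different outdegrees. The proper orientation number $\vec\chi(G)$ is the least maximum outdegree of a proper orientation of $G$. We prove that
$$\vec\chi(G)\le\lceil\operatorname{mad}(G)\rceil+2\chi(G)-2 .$$
It follows that, for every integer $D\ge2$, the largest proper orientation number of a graph with maximum average degree less than $D$ is exactly $3D-2$. We also prove that $\vec\chi(G)\le\lceil\operatorname{mad}(G)/2\rceil+5\chi(G)-6$ for every graph with an edge. These results answer both questions of Chen, Mohar and Wu on linear bounds. We further show that $\vec\chi\le12$ for planar graphs, and that the maximum of $\vec\chi$ over outerplanar graphs is exactly $7$.

## 1. Introduction

Graphs are finite and simple. Every graph has a proper orientation [5], and computing $\vec\chi$ is NP-hard [1]. Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$. There are two obvious lower bounds:
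$$\vec\chi(G)\ge\lceil\operatorname{mad}(G)/2\rceil\qquad\text{and}\qquad\vec\chi(G)\ge\chi(G)-1 .$$
The basic problem is how far $\vec\chi$ can be from them.

### Previous results

Araujo, Cohen, de Rezende, Havet and Moura [3] asked whether $\vec\chi$ is bounded by a function of $\operatorname{mad}$. Chen, Mohar and Wu [6] showed that it is. They proved that every $r$-colourable graph satisfies
$$\vec\chi(G)\le\tfrac12\operatorname{mad}(G)+O\!\left(\frac{r\log r}{\log\log r}\right),$$
which has remained the best general bound. They then asked two questions [6, Questions 7.2 and 7.3].

1. Is $\vec\chi(G)$ bounded by a linear function of $\operatorname{mad}(G)$?
2. Is $\vec\chi(G)-\frac12\operatorname{mad}(G)$ bounded by a linear function of $\chi(G)$?

The difference $\vec\chi-\lceil\operatorname{mad}/2\rceil$ is at most $3$ for bipartite graphs [6]. Wang, Wang and Yu [8] showed that it is at most $7$ for 3-colourable graphs, and that it can be as large as $\lfloor5r/2\rfloor-2$ for $r$-colourable graphs. Wu and Lu [9] bounded it linearly in the defect of a defective 3-colouring. They deduced that $\vec\chi=O(\sqrt{\gamma+1})$ for graphs of Euler genus $\gamma$.

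Araujo, Havet, Linhares Sales and Silva [4] constructed graphs with $\vec\chi\ge3r-2$ in which every block is $K_r$. Matching upper bounds were known for trees [3], for cacti [4], and for graphs in which every block is $K_r$ [2]. The best upper bounds for planar and outerplanar graphs were $14$ [6] and $9$ [8], respectively.

### New results

We answer both questions affirmatively, and for the first we obtain the exact bound.

**Theorem 1.** *Every graph $G$ satisfies $\vec\chi(G)\le\lceil\operatorname{mad}(G)\rceil+2\chi(G)-2$. Equality is attained for every value of $\chi(G)$.*

**Corollary 2.** *For every integer $D\ge2$,*
$$\max\{\vec\chi(G):\operatorname{mad}(G)<D\}=3D-2 .$$
*In particular, $\frac12\operatorname{mad}(G)\le\vec\chi(G)\le3\lfloor\operatorname{mad}(G)\rfloor+1$ for every graph $G$.*

**Theorem 3.** *Every graph $G$ with at least one edge satisfies $\vec\chi(G)\le\lceil\operatorname{mad}(G)/2\rceil+5\chi(G)-6$.*

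The coefficient $5$ is within a factor of two of optimal. For $\chi=2$ and $\chi=3$, the additive constants of [6, 8] remain better.

**Theorem 4.** *Every outerplanar graph $G$ satisfies $\vec\chi(G)\le7$, and this is best possible.*

Planar graphs have $\operatorname{mad}<6$ and, by the Four Colour Theorem, $\chi\le4$. For $t\ge1$, a $t$-degenerate graph has $\operatorname{mad}<2t$ and $\chi\le t+1$. Applying Theorem 1 to these two classes gives the following comparison.

| Class | Previous upper bound | This paper | Lower bound [4] |
|---|---|---|---|
| $\operatorname{mad}<D$ | $O(D\log D/\log\log D)$ [6] | $3D-2$ | $3D-2$ |
| $t$-degenerate, or treewidth $\le t$ | $O(t\log t/\log\log t)$ [6] | $4t$ | $3t+1$ |
| planar | $14$ [6] | $12$ | $10$ |
| outerplanar | $9$ [8] | $7$ | $7$ |

The proofs also give a polynomial-time 6-approximation algorithm for $\vec\chi$ on all graphs (Section 8).

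### Method

We use the framework of Chen, Mohar and Wu [6], in which outdegrees are assigned from the largest value downwards. The *gap* of a vertex is the amount by which its potential outdegree exceeds the current value. The following ideas also come from [6]: an auxiliary orientation, an initial sweep through the colour classes, fractional edges and their rounding, and Hall's theorem applied to an optimal independent set.

In [6], closing the gaps in one colour class opens smaller gaps in other classes. This is the source of the logarithmic factor. Our main tool, Lemma 7, is a procedure that never opens a gap. Each vertex with positive gap holds a *reserve* of neighbours, and the size of its reserve minus twice its gap (with a correction term) never decreases. The reason is that in each step the vertex either loses two neighbours or loses a neighbour outside its reserve. Wu and Lu [9] use a related alternative inside parts of bounded degree.

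## 2. States and steps

Write $N_X(v)$ for the set of neighbours of $v$ in $X$. We use the following theorem of Hakimi [7].

> A loopless multigraph has an orientation with all outdegrees at most the integer $k$ if and only if every vertex set $S$ spans at most $k|S|$ edges.

Fix a graph $G=(V,E)$, a proper colouring $V_1,\dots,V_r$ with $r\ge2$, and an integer $L\ge0$. The aim is to show that $\vec\chi(G)\le L$.

**States.** Let $j$ be an integer with $-1\le j\le L$. A *state at level $j$* consists of:

- a set $R\subseteq V$ of *active* vertices, the other vertices being *settled*;
- for each edge $uv$ with at least one settled end, *shares* $x(u,v),x(v,u)\in\{0,\frac12,1\}$ with sum $1$.

The share $x(v,u)$ is the part of the edge that counts towards the outdegree of $v$. The *load* of $v$ is $f(v)=\sum_u x(v,u)$, summed over the edges that have shares. We require that the loads of settled vertices are integers in $[j+1,L]$, and that adjacent settled vertices have different loads.

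For an active vertex $v$, put
$$d(v)=|N_R(v)|,\qquad g(v)=f(v)+d(v)-j .$$
We call $g(v)$ the *gap* of $v$, and we always write
$$P=\{v\in R:g(v)>0\}.$$
The *initial state* has $R=V$ and $j=L$.

**Steps.** A *step* at level $j\ge0$ is performed as follows. Choose an independent set $A\subseteq R$, possibly empty, whose vertices have nonnegative gaps. For each $v\in A$, choose shares on its edges to active vertices so that
$$\sum_{u\in N_R(v)}x(u,v)=g(v).$$
We say that $v$ *passes* $x(u,v)$ to $u$. When describing a step, we list only the nonzero amounts passed.

Each $v\in A$ now has load $f(v)+d(v)-g(v)=j$. Declaring $A$ settled therefore gives a state at level $j-1$. We mark the quantities of the new state with primes. For $u\in R\setminus A$,
$$g'(u)=g(u)+1-\sum_{v\in N_A(u)}x(v,u).\tag{1}$$
Thus a gap rises by at most $1$. It does not rise at all if some neighbour of $u$ in $A$ passes nothing to $u$.

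Call an active vertex *small* if $d(v)\le j$, or equivalently $g(v)\le f(v)$. Call a step *dominating* if every active vertex with $d(v)\ge j$ lies in $A$ or has a neighbour in $A$. A small vertex that remains active through a dominating step is still small at the new level.

**Lemma 5 (rounding, cf. [6]).**

*(a) The shares of any state can be changed, keeping $R$ and $j$, so that no gap equals $-\frac12$. Each gap is unchanged, or rises from $-\frac12$ to $0$, or falls from a non-integer value by $\frac12$.*

*(b) If some state has $R=\emptyset$, then $\vec\chi(G)\le L$.*

*Proof.* Let $H$ be the graph of edges whose shares are $\frac12$. A vertex has non-integer load exactly when it has odd degree in $H$. All such vertices are active.

(a) Suppose $g(u)=-\frac12$. Then $H$ contains a path from $u$ to another vertex $w$ of odd degree. Give each edge of this path entirely to its end nearer to $u$ along the path. The load of $u$ rises by $\frac12$, the load of $w$ falls by $\frac12$, and no other load changes. Both $u$ and $w$ now have integer loads. Repeat as long as necessary.

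(b) All degrees in $H$ are even. Give $H$ an Eulerian orientation, and direct every other edge away from the end with share $1$. The outdegree of each vertex then equals its load. ∎

**Lemma 6.** *Let $U\subseteq V$ be linearly ordered, and suppose that $U$ meets at most $q$ colour classes. There are an independent set $A\subseteq U$ and a map $\mu:U\setminus A\to A$ such that:*

*(a) $\mu(u)$ is a neighbour of $u$ for all $u\in U\setminus A$, and $|\mu^{-1}(v)|\le q-1$ for all $v\in A$;*

*(b) if $u\in U\setminus A$ has only one neighbour in $A$, then that neighbour precedes $u$.*

*Proof.* Choose an independent set $A\subseteq U$ of maximum size. Subject to this, minimise the sum of the positions of its vertices in the order. If (b) failed, exchanging $u$ with its neighbour in $A$ would decrease this sum.

For (a), let $S\subseteq(U\setminus A)\cap V_i$, and let $N_A(S)$ be the set of its neighbours in $A$. The set $(A\setminus N_A(S))\cup S$ is independent, so $|N_A(S)|\ge|S|$. By Hall's theorem, $(U\setminus A)\cap V_i$ has a matching into $A$. Together, these matchings define $\mu$. A vertex of $A$ is used at most once by each class meeting $U$, and never by its own class. ∎

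## 3. The completion lemma

A *reserve system* for a state consists of:

- a linear order $\prec$ on $P$;
- a partition $P=P_0\cup P_1$ in which all of $P_0$ precedes all of $P_1$ (either part may be empty);
- a set $C(v)\subseteq N_R(v)$ for each $v\in P$.

For $u\in P$, define
$$h(u)=|\{v\in P_0:u\in C(v)\}|,\qquad\sigma(u)=|C(u)|-2g(u)-h(u).$$
We require the following three conditions.

- **(R1)** If $v\in P$ and $u\in C(v)\cap P$, then $v\prec u$.
- **(R2)** Every vertex of $P_0$ has an integer gap.
- **(R3)** $\sigma(u)\ge r-2$ for $u\in P_0$, and $\sigma(u)\ge r-1$ for $u\in P_1$.

Vertices of $P_0$ will pass whole edges to their reserves, and vertices of $P_1$ will pass halves. The set $P_0$ is needed only to obtain the sharp additive constants.

**Lemma 7 (completion).** *If some state has a reserve system, then $\vec\chi(G)\le L$.*

*Proof.* We use induction on the level $j$. If $j=-1$, an active vertex $v$ would have $g(v)\ge d(v)+1$. Then $v\in P$ and $\sigma(v)<0$, contrary to (R3). So $R=\emptyset$, and Lemma 5(b) applies.

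Let $j\ge0$, and apply Lemma 5(a). No vertex enters $P$, no gap in $P$ rises, and the gaps in $P_0$ are unchanged. The reserve system therefore restricts to one for the rounded state. So we may assume that every negative gap is at most $-1$.

**The step.** Let $U=\{v\in R:g(v)\ge0\}$. Extend $\prec$ to $U$ by placing $U\setminus P$ last, and take $A$ and $\mu$ from Lemma 6 with $q=r$. Vertices of $A\setminus P$ have gap $0$ and pass nothing. For $v\in A\cap P$, let
$$F(v)=C(v)\setminus\mu^{-1}(v),$$
so that $|F(v)|\ge|C(v)|-(r-1)$.

- If $v\in P_1$, then $|F(v)|\ge2g(v)$ by (R3). Let $v$ pass $\frac12$ to each of $2g(v)$ members of $F(v)$.
- If $v\in P_0$, then $g(v)$ is a positive integer, and $|F(v)|\ge2g(v)-1\ge g(v)$. Let $v$ pass $1$ to each of $g(v)$ members of $F(v)$.

This defines a step. For $u\in U\setminus A$, the neighbour $\mu(u)$ passes nothing to $u$, so $g'(u)\le g(u)$. For $u\in R\setminus U$, we have $g'(u)\le g(u)+1\le0$. Hence $P'\subseteq P\setminus A$.

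**The new reserve system.** Restrict the order and the partition to $P'$, and put $C'(u)=C(u)\setminus A$. Condition (R1) is inherited. Halves are passed only to sets $C(v)$ with $v\in P_1$, and these sets avoid $P_0$ by (R1). So (R2) is also preserved.

It remains to show that $\sigma'(u)\ge\sigma(u)$ for each $u\in P'$. For $v\in N_A(u)$, put
$$t(v)=2x(v,u)-\mathbf 1[v\in C(u)]+\mathbf 1[v\in P_0\text{ and }u\in C(v)].$$
By (1), and because the vertices of $A$ no longer contribute to $h(u)$,
$$\sigma'(u)\ge\sigma(u)-2+\sum_{v\in N_A(u)}t(v).\tag{2}$$

If $v$ passes a positive amount to $u$, then $v\in P$ and $u\in C(v)$. In that case (R1) gives $v\prec u$, and hence $v\notin C(u)$. So there are four cases:

- $v$ passes $1$ to $u$. Then $v\in P_0$ and $x(v,u)=0$, so $t(v)=1$.
- $v$ passes $\frac12$ to $u$. Then $v\in P_1$ and $x(v,u)=\frac12$, so $t(v)=1$.
- $v$ passes nothing to $u$, and $v\in C(u)$. Then $t(v)\ge1$.
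- $v$ passes nothing to $u$, and $v\notin C(u)$. Then $t(v)\ge2$.

If $u$ has at least two neighbours in $A$, the sum in (2) is therefore at least $2$. Otherwise, its only neighbour in $A$ is $v=\mu(u)$, which passes nothing to $u$. Lemma 6(b) gives $v\prec u$. Hence $v\in P$, and $v\notin C(u)$ by (R1). We are in the last case, so the sum is again at least $2$.

Thus (R3) is preserved. The new state has a reserve system and is at level $j-1$, so the induction is complete. ∎

## 4. The upper bound in Theorem 1

The bound is trivial for edgeless graphs. Otherwise, put
$$r=\chi(G),\qquad D=\lceil\operatorname{mad}(G)\rceil,\qquad L=D+2r-2 .$$
Double every edge of $G$ and apply Hakimi's theorem with $k=D$. For an edge $uv$, let $b(v,u)\in\{0,1,2\}$ be the number of copies directed from $v$ to $u$. Then
$$b(u,v)+b(v,u)=2,\qquad\sum_u b(v,u)\le D .$$

### Making all vertices small

Starting from the initial state, we perform $r$ steps. In these steps, a vertex $v$ passes only whole edges, and only to neighbours $u$ with $b(u,v)=2$. Consequently all gaps are integers, and every active vertex $v$ satisfies
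$$2f(v)+\sum_{u\in N_R(v)}b(v,u)\le D.\tag{3}$$

Step $i$, for $1\le i\le r$, takes place at level $j=L-i+1\ge D$. Let $W=\{v\in R:d(v)\ge j\}$, and let $A$ be a maximal independent subset of $W$ containing $W\cap V_i$. Each $v\in A$ has $g(v)\ge0$. By (3), the number of its active neighbours $u$ with $b(v,u)=0$ is at least
$$d(v)-D+2f(v)\ge d(v)+f(v)-j=g(v).$$
Let $v$ pass $1$ to each of $g(v)$ such neighbours.

Every one of these steps is dominating, and after step $i$ the active vertices of $V_i$ are small. After all $r$ steps, the level is $j=D+r-2$ and every active vertex satisfies $g(v)\le f(v)$. We construct a reserve system for this state.

### Constructing the reserves

For disjoint sets $X,S\subseteq P$ and a vertex $v\in S$, define the integer
$$\psi_{X,S}(v)=2f(v)+2|N_X(v)|+|N_S(v)| .$$
Call $X\subseteq P$ *closed* if $b(u,v)=0$ for every edge $uv$ with $u\in X$ and $v\in P\setminus X$. If $X$ is closed, then by (3),
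$$\sum_{v\in S}\psi_{X,S}(v)=\sum_{v\in S}\Bigl(2f(v)+\sum_{u\in N_{X\cup S}(v)}b(v,u)\Bigr)\le D|S|-\sum_{v\in S}\ \sum_{u\in N_{P\setminus(X\cup S)}(v)}b(v,u).$$
Suppose, in addition, that $\psi_{X,S}(v)\ge D$ for all $v\in S$. Then this inequality forces $\psi_{X,S}(v)=D$ for all $v\in S$, and it forces $X\cup S$ to be closed.

**The set $P_0$.** Start with the closed set $X=\emptyset$. As long as there is a nonempty $S\subseteq P\setminus X$ with $\psi_{X,S}\ge D$ throughout $S$, do the following:

1. append the vertices of $S$ to the order, in any sequence;
2. record $X_v=X$ and $S_v=S$ for each $v\in S$;
3. replace $X$ by the closed set $X\cup S$.

Let $P_0$ be the final set $X$. Then $\psi_{X_v,S_v}(v)=D$ for all $v\in P_0$.

**The set $P_1$.** Put $P_1=P\setminus P_0$. By the stopping rule, every nonempty $S\subseteq P_1$ contains a vertex $v$ with $\psi_{P_0,S}(v)\le D-1$. Starting from $S=P_1$, repeatedly choose such a vertex $v$, record $X_v=P_0$ and $S_v=S$, and delete $v$ from $S$. Place $P_1$ after $P_0$, in the reverse order of deletion.

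**The reserves.** For every $v\in P$, define
$$C(v)=N_R(v)\setminus(X_v\cup S_v).$$
The set $X_v\cup S_v$ contains $v$ and all its predecessors, so (R1) holds. Condition (R2) holds because all gaps are integers.

If $w\in P_0$ and $v\in C(w)\cap P$, then $v$ was placed in the order after the whole of $S_w$, so $w\in X_v$. Hence $h(v)\le|N_{X_v}(v)|$. Using $d(v)=j+g(v)-f(v)$ and $g(v)\le f(v)$, we obtain
$$\begin{aligned}
\sigma(v)&\ge d(v)-2g(v)-2|N_{X_v}(v)|-|N_{S_v}(v)|\\
&\ge j-\psi_{X_v,S_v}(v)\\
&=r-2+\bigl(D-\psi_{X_v,S_v}(v)\bigr).
\end{aligned}$$
This is at least $r-2$ on $P_0$ and at least $r-1$ on $P_1$, so (R3) holds. Lemma 7 gives $\vec\chi(G)\le D+2r-2$. ∎

## 5. Sharpness, and the proof of Corollary 2

The lower bound in the next proposition is due to Araujo, Havet, Linhares Sales and Silva [4]. We include a proof for completeness.

**Proposition 8.** *For every $r\ge2$, there is a graph $G_r$ in which every block is $K_r$ and $\vec\chi(G_r)\ge3r-2$. It satisfies $\chi(G_r)=r$ and $\operatorname{mad}(G_r)<r$.*

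*Proof.* To *attach a clique* at $v$ is to add $r-1$ new vertices that form a $K_r$ with $v$. To attach a *decorated* clique is to attach a clique and then attach one further clique at each of its $r-1$ new vertices.

Let $m=3r-2$. Obtain $H$ from $K_r$ by attaching $m$ cliques at every vertex. Obtain $G_r$ from $H$ by attaching $m$ plain cliques and $m$ decorated cliques at every vertex of $H$.

Every block of $G_r$ is $K_r$, so $\chi(G_r)=r$. A block with $s\le r$ vertices has at most $r(s-1)/2$ edges. Hence a subgraph with $n$ vertices has at most $r(n-1)/2$ edges, and $\operatorname{mad}(G_r)<r$.

Suppose that $G_r$ has a proper orientation with all outdegrees less than $m$. Among any $m$ cliques attached at a vertex $v$, one is *inward*, meaning that all its edges at $v$ point to $v$.

Let $v\in V(H)$. In an inward plain clique at $v$, the new vertices have degree $r-1$ and distinct positive outdegrees. These outdegrees are therefore $1,\dots,r-1$.

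Now let $u$ be a neighbour of $v$ in an inward decorated clique at $v$. Suppose that $u$ has outdegree at most $r-1$. Then the $r$ vertices of the clique attached at $u$ have outdegrees $0,\dots,r-1$, with sum $\binom r2$. This is impossible, because the sum counts all $\binom r2$ edges of that clique as well as the edge $uv$. So $u$ has outdegree at least $r$. The $r-1$ choices for $u$ are pairwise adjacent and have degree $2r-2$, so their outdegrees are exactly $r,\dots,2r-2$.

Consequently, every vertex of $H$ has outdegree $0$ or at least $2r-1$. Some vertex $z$ of the initial $K_r$ has positive outdegree. An inward clique of $H$ attached at $z$ then has $r$ vertices, including $z$, all of positive outdegree. Their outdegrees are distinct and at least $2r-1$, so one of them is at least $3r-2=m$. This is a contradiction. ∎

The graph $G_r$ gives equality in Theorem 1 for $\chi=r\ge2$, and edgeless graphs give equality for $\chi=1$.

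If $\operatorname{mad}(G)<D$, then $G$ is $(D-1)$-degenerate, so $\chi(G)\le D$. Theorem 1 then gives $\vec\chi(G)\le3D-2$, and $G_D$ attains this bound. This proves Corollary 2.

## 6. Proof of Theorem 3

Put
$$r=\chi(G)\ge2,\qquad k=\lceil\operatorname{mad}(G)/2\rceil,\qquad L=k+5r-6 .$$
By Hakimi's theorem, $G$ has an orientation $B$ with all outdegrees at most $k$. For an active vertex $v$, let $I(v)$ be the set of its active in-neighbours in $B$.

In the steps below, a vertex $v$ passes only whole edges, and only to members of $I(v)$. So all gaps are integers. Moreover, every edge contributing to the load of an active vertex leaves that vertex in $B$. Hence $f(v)+d(v)-|I(v)|\le k$, that is,
$$|I(v)|\ge g(v)+j-k\qquad(v\in R).\tag{4}$$

We want to use the sets $I(v)$ as reserves, but directed cycles of $B$ may violate (R1). A first sweep will bound the gaps. A second sweep will ensure that each vertex of $P$ has few in-neighbours in $P$ of higher colour.

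**First sweep.** For $i=1,\dots,r$, perform a step with $A=\{v\in R\cap V_i:g(v)\ge0\}$. This is possible by (4), since $j\ge k$. Immediately after step $i$, all gaps in $V_i$ are at most $0$. At the end of the sweep, therefore,
$$g(v)\le r-a\qquad(v\in R\cap V_a,\ 1\le a\le r).\tag{5}$$

**Second sweep.** Let $Q_i=V_{i+1}\cup\dots\cup V_{r-1}$, so that $Q_{r-1}=\emptyset$. For $i=1,\dots,r-2$, perform the following step. It takes place at a level $j\ge k+3r-3$.

Let
$$A_1=\{v\in P\cap V_i:|I(v)\cap Q_i|\ge g(v)\}.$$
Let $U$ be the set of active vertices with nonnegative gap that are neither in $A_1$ nor adjacent to $A_1$. Apply Lemma 6 to $U$, with any order, to obtain a set $A_2$ and a map $\mu$. We settle the independent set $A=A_1\cup A_2$ as follows.

- Each $v\in A_1$ passes $1$ to each of $g(v)$ members of $I(v)\cap Q_i$.
- Each $v\in A_2$ passes $1$ to each of $g(v)$ members of $I(v)\setminus\mu^{-1}(v)$. There are enough of these by (4), because $j-k\ge r-1$.

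Consider an active vertex $u\notin A\cup Q_i$ with $g(u)\ge0$. Either $u$ has a neighbour in $A_1$, or it has the neighbour $\mu(u)\in A_2$. In both cases that neighbour passes nothing to $u$. Since negative gaps are at most $-1$, equation (1) gives
$$g'(u)\le\max\{g(u),0\}\qquad(u\in R\setminus(A\cup Q_i)).\tag{6}$$

**The resulting state.** After both sweeps, the level is
$$j=L-r-(r-2)=k+3r-4 .$$
We record three facts.

(i) *$P\cap V_r=\emptyset$.* This follows from (5) and (6), since $V_r$ is disjoint from every $Q_i$.

(ii) *All gaps are at most $r-1$, throughout the second sweep and at its end.* For $a\le r-1$, the class $V_a$ lies in $Q_i$ only for the $a-1$ values $i<a$. By (1), (5) and (6), its gaps never exceed $(r-a)+(a-1)=r-1$.

(iii) *Every $v\in P\cap V_a$ satisfies $|I(v)\cap Q_a|\le r-2$.* This is trivial for $a=r-1$, so let $a\le r-2$. Inequality (6) applies to $v$ from step $a$ of the second sweep onwards. Hence $v$ already had positive gap at the start of that step. It was not put in $A_1$, so at that time $|I(v)\cap Q_a|\le g(v)-1\le r-2$. The set $I(v)$ has only shrunk since then.

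Now order $P$ by decreasing colour index, breaking ties arbitrarily. Take $P_0=\emptyset$, and put $C(v)=I(v)\setminus Q_a$ for $v\in P\cap V_a$. By (i), every member of $C(v)\cap P$ has colour index less than $a$, so (R1) holds. Condition (R2) is vacuous. By (4), (iii) and (ii),
$$\sigma(v)\ge\bigl(g(v)+3r-4\bigr)-(r-2)-2g(v)=2r-2-g(v)\ge r-1 .$$
So (R3) holds, and Lemma 7 gives $\vec\chi(G)\le k+5r-6$. ∎

## 7. Proof of Theorem 4

Every block of $G_3$ is a triangle, so $G_3$ is outerplanar. It has $\vec\chi(G_3)\ge7$ by Proposition 8. It remains to prove the upper bound.

Let $G$ be outerplanar. Extend it to a maximal outerplanar graph $T$ whose outer cycle has an edge with both ends outside $V(G)$. Starting from this edge, $T$ can be built by repeatedly adding a vertex adjacent to both ends of an existing edge, with no edge used twice.

Each $v\in V(G)$ thus has exactly two earlier neighbours in $T$, which we call its *parents*. They are adjacent in $T$. Write $e(v)$ for the elder parent and $y(v)$ for the younger. If $y(u)=v$, then $e(u)$ is a parent of $v$. Since no edge is used twice, we have the following.

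> $(*)$ At most two vertices $u$ satisfy $y(u)=v$: at most one with $e(u)=e(v)$, and at most one with $e(u)=y(v)$.

Let $V_1,V_2,V_3$ be the restriction to $G$ of a proper 3-colouring of $T$. Take $r=3$ and $L=7$. From now on, "neighbour" refers to $G$.

**Levels 7, 6 and 5.** For $i=1,2,3$, let $U=\{v\in R:g(v)\ge0\}$, and settle a maximal independent subset $A$ of $U$ containing $U\cap V_i$. Each $v\in A$ passes $1$ to each of $g(v)$ active neighbours $u$ with $e(u)=v$.

To see that this is possible, note that by $(*)$ at most four neighbours $u$ of $v$ have $e(u)\ne v$. Any load on $v$ comes from its edge to $e(v)$, which is one of these neighbours. So $v$ has at least $f(v)+d(v)-4\ge g(v)$ active neighbours $u$ with $e(u)=v$.

All three steps are dominating. After step $i$, the active vertices of $V_i$ have gap at most $0$, and hence are small. The resulting state at level $4$ therefore has these properties:

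- every active vertex $v$ has $d(v)\le4$ and $f(v)\in\{0,1\}$;
- if $v$ is active and $f(v)=1$, then $e(v)$ is settled;
- $P\cap V_3=\emptyset$.

In particular, each $v\in P$ has $f(v)=1$, $d(v)=4$ and $g(v)=1$.

Call an active neighbour $u$ of $v\in P$ *free for $v$* if $f(u)=0$ and $v$ is a parent of $u$. We claim that $v$ has at least two free neighbours. The vertex $e(v)$ is settled and $v$ is active, so an active neighbour $u$ that is not free for $v$ is of one of three kinds:

1. $u=y(v)$, so that $y(v)$ is active;
2. $y(u)=v$ and $e(u)=y(v)$, where $y(v)$ is settled;
3. $y(u)=v$ and $e(u)=e(v)$.

By $(*)$, each kind occurs at most once. The first two kinds exclude each other. Since $d(v)=4$, the claim follows.

**Level 4.** Let $U=\{v\in R:g(v)\ge0\}$. Order $U\setminus V_2$ with $P\cap V_1$ first, and apply Lemma 6 with $q=2$. We obtain an independent set $A_0$ and an injective map $\mu$.

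Let $A$ consist of $A_0$ and all vertices of $U\cap V_2$ that have no neighbour in $A_0$. This is a maximal independent subset of $U$. Each $v\in A\cap P$ passes $1$ to one of its free neighbours outside $\mu^{-1}(v)$. This defines a dominating step.

We check that $P'\subseteq V_2$. Let $u\in R\setminus(A\cup V_2)$.

- If $g(u)<0$, then $g'(u)\le0$.
- If $g(u)=0$, then $\mu(u)$ passes nothing to $u$, so $g'(u)\le0$.
- If $g(u)=1$, then $u\in P\cap V_1$, and none of its neighbours precedes it. By Lemma 6, it has at least two neighbours in $A_0$. These lie in $V_3$, so they have gap $0$ and pass nothing. Hence $g'(u)\le0$ by (1).

In this step, a vertex $u\in V_2$ can be passed an edge only if $f(u)=0$, and only by a parent in $V_1$. Its two parents have different colours, so $f'(u)\le1$. Also $d'(u)\le3$, because the step is dominating.

**Completion.** At level $3$, the set $P'$ is independent, and each of its vertices has $d'(v)=3$ and $g'(v)=1$. Take $P_0=P'$ in any order, and let $C(v)$ be the set of all active neighbours of $v$. Then $h(v)=0$ and $\sigma(v)=1=r-2$. This is a reserve system, so Lemma 7 gives $\vec\chi(G)\le7$. ∎

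## 8. Algorithms and open problems

The proofs of Theorems 1 and 3 work with any given proper $r$-colouring in place of an optimal one, and they can be carried out in polynomial time.

The orientations from Hakimi's theorem are found by network flow. In Lemma 6, it suffices to perform the two exchanges in the proof until neither improves $A$, as in the local search of [9]. A set violating Hall's condition is found by bipartite matching. Each exchange either increases $|A|$, or preserves $|A|$ and decreases the sum of positions, so there are $O(|V|^3)$ exchanges. In Section 4, a set $S$ with $\psi_{X,S}\ge D$ is found by starting from $P\setminus X$ and repeatedly deleting vertices that violate the inequality.

Greedy colouring in a degeneracy order uses at most $\lfloor\operatorname{mad}(G)\rfloor+1$ colours. With this colouring, Section 4 produces a proper orientation with maximum outdegree at most
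$$3\lceil\operatorname{mad}(G)\rceil\le6\lceil\operatorname{mad}(G)/2\rceil\le6\,\vec\chi(G).$$

**Corollary 9.** *The proper orientation number can be approximated within a factor of $6$ in polynomial time.*

Two constants remain undetermined. The maximum of $\vec\chi$ over planar graphs is $10$, $11$ or $12$. The maximum of $\vec\chi-\lceil\operatorname{mad}/2\rceil$ over $r$-colourable graphs lies between $\lfloor5r/2\rfloor-2$ and $5r-6$.

## References

[1] A. Ahadi and A. Dehghan, The complexity of the proper orientation number, *Inform. Process. Lett.* 113 (2013).

[2] J. Araujo, A. Cezar, C. V. G. C. Lima, V. F. dos Santos and A. Silva, On the proper orientation number of chordal graphs, arXiv:2011.14719.

[3] J. Araujo, N. Cohen, S. F. de Rezende, F. Havet and P. F. S. Moura, On the proper orientation number of bipartite graphs, *Theoret. Comput. Sci.* 566 (2015).

[4] J. Araujo, F. Havet, C. Linhares Sales and A. Silva, Proper orientation of cacti, *Theoret. Comput. Sci.* 639 (2016).

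[5] M. Borowiecki, J. Grytczuk and M. Pilśniak, Coloring chip configurations on graphs and digraphs, *Inform. Process. Lett.* 112 (2012).

[6] Y. Chen, B. Mohar and H. Wu, Proper orientations and proper chromatic number, *J. Combin. Theory Ser. B* 161 (2023).

[7] S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965).

[8] L. Wang, X. Wang and G. Yu, New results on proper orientation number of graphs, arXiv:2604.14670.

[9] Q. Wu and Y. Lu, Bounded-defect proper orientations and graphs on surfaces, arXiv:2609.30315.
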